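\documentclass{amsart}
\usepackage{mathtools,amssymb,enumerate,xcolor}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Dfn}[1]{\emph{\color{blue}#1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\alt}{\mathcal{A}}
\newcommand{\Perm}{\mathcal{P}}
\newcommand{\Enc}{\mathcal{E}}
\newcommand{\Trip}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
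\DeclareMathOperator{\reco}{rc}
\DeclareMathOperator{\cactus}{s}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\jet}{jet}

\title[Promotion and evacuation in every rank]{Promotion and evacuation of alternating tableaux in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Pfannerer, Rubey and Westbury encoded the $\GL(n)$-alternating
  tableaux of length $r$ and empty shape by permutations, so that
  promotion becomes rotation and evacuation becomes reflection.  They
  require $n\geq r-1$ for odd $n$, and $n\geq r$ for even $n$.

  We show that such an encoding exists for every odd $n$ and every
  $r$.  For even $n$ it exists outside an explicit set of tableaux, on
  which it is impossible.  We also obtain the corresponding optimal
  result for evacuation of tableaux of arbitrary shape.

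  Both results follow from a stability theorem for arbitrary tensor
  products of $\GL(n)$-crystals, in which the only obstruction is a
  condition on $2$-cores.  The proof realises highest weight words as
  solutions of a Schubert problem and then treats the rank as a
  complex parameter.
\end{abstract}
\maketitle

\section{Introduction}

Stembridge's alternating tableaux~\cite{Ste} of length $r$ are the
highest weight words in the $r$-th tensor power of the crystal of the
adjoint representation of $\GL(n)$.  Pfannerer, Rubey and
Westbury~\cite{PRW} attached a permutation of $\{1,\dots,r\}$ to each
such tableau of empty shape.  When $n\geq r$, or when $n=r-1$ is odd,
promotion of the tableau rotates the chord diagram of the permutation,
and evacuation reflects it.  They also described evacuation of
tableaux of arbitrary shape, for $n\geq 2r-1$.  For a fixed group,
these statements concern only finitely many tensor powers.

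In this article we remove the restrictions on the rank.  The map
of~\cite{PRW} cannot be kept, since it is not equivariant for $n=3$
and $r=5$.  We prove that for odd $n$ it can always be modified to an
injection that respects both promotion and evacuation, see
Theorem~\ref{thm:empty}.  For even $n$ we determine exactly which
tableaux have to be left out, and find that the bound $n\geq r$ is
best possible.  Theorem~\ref{thm:shape} gives an equally precise
answer for arbitrary shapes.  The two theorems are instances of
Theorem~\ref{thm:stability}, which compares rank $n$ with large rank
for tensor products of arbitrary irreducible crystals.

The closest earlier result is due to Alexandersson, Pfannerer, Rubey
and Uhlin~\cite{APRU}.  Using character estimates, they proved that in
every rank there exists an injection intertwining promotion and
rotation.  What is new here is the simultaneous control of evacuation.
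Their method relies on the fact that an action of a cyclic group is
determined by its character, which fails for dihedral groups.  A
different dihedral model, valid in every rank, is given by the
promotion permutations of Gaetz, Pechenik, Pfannerer, Striker and
Swanson~\cite{GPPSS}.  It uses $n-1$ permutations of a larger set,
rather than a single permutation of the $r$ tensor positions.

Our injections are obtained by following the solutions of a system of
polynomial equations along a path, after finitely many choices.  Thus,
as in~\cite{APRU}, the results are existence theorems.  We do not
obtain a rule in terms of growth diagrams or a description of the
image by forbidden patterns, and we do not claim that the image
indexes a basis of the invariant tensors.

The proof rests on the description of the cactus group action by real
Schubert calculus~\cite{MTV,Spe,Whi,HKRW}.  Symmetric fibres of the
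Wronski map were used to study promotion by Purbhoo~\cite{Pur}, and a
complex rank appears in the Gaudin model in work of Feigin, Rybnikov
and Uvarov~\cite{FRU}.  Our deformation argument is an equivariant
version of the dimension count by which Eisenbud and Harris~\cite{EH}
smooth limit linear series.  It uses a variety modelled on Osserman's
linked Grassmannians~\cite{Oss}.

Section~\ref{sec:background} fixes notation and recalls the theorems
of~\cite{PRW}, and Section~\ref{sec:results} contains our results.  We
translate promotion and evacuation into Schubert calculus in
Section~\ref{sec:schubert}, and introduce the deformation in
Section~\ref{sec:deformation}.  The proofs are completed in
Section~\ref{sec:proofs}.

\section{Crystals and highest weight words}\label{sec:background}

A dominant weight of $\GL(n)$, or \Dfn{staircase}, is a weakly
decreasing vector $\mu\in\ZZ^n$.  Its positive entries form a
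partition $\mu_+$, and the absolute values of its negative entries
form a partition $\mu_-$.  We identify $\mu$ with the pair
$(\mu_+,\mu_-)$.  Such a pair defines a staircase, and an irreducible
crystal $B_n(\mu)$, in every rank $n\geq\ell(\mu_+)+\ell(\mu_-)$.  The
dual of $B_n(\mu)$ is $B_n(\mu_-,\mu_+)$.

The cactus group $\fC_r$ acts on $r$-fold tensor products of
crystals~\cite{HK}, its generator $\cactus_{p,q}$ reversing the order
of the factors $p,\dots,q$.  \Dfn{Promotion} and \Dfn{evacuation} are
\[
  \pr=\cactus_{1,r}\cactus_{2,r}=\cactus_{1,r-1}\cactus_{1,r}
  \quad\text{and}\quad \ev=\cactus_{1,r}.
\]

Let $V$ be the vector representation of $\GL(n)$.  The crystal of
$V\otimes V^\ast$ has the letters $(e_k,-e_l)$ with $1\leq k,l\leq n$.
The \Dfn{trivial letter} $(e_1,-e_1)$ is an isolated vertex, and for
$n\geq2$ the other letters form a copy of $B_n\big((1),(1)\big)$.  We
identify a \Dfn{$\GL(n)$-alternating tableau} of length $r$ and shape
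$\mu$ with a highest weight word of weight $\mu$ consisting of $r$ of
these letters.

Let $\Trip_r(\mu)$ be the set of triples $(\pi,P,Q)$ of the following
kind: $\pi\colon R\to S$ is a bijection between subsets of
$\{1,\dots,r\}$, and $P$ and $Q$ are standard fillings of $\mu_+$ and
$\mu_-$ with the complements of $R$ and $S$.  For the empty shape this
is the symmetric group $\fS_r$.  The \Dfn{reverse-complement} $\reco$
conjugates $\pi$ by $i\mapsto r+1-i$ and applies Schützenberger's
evacuation, for the alphabet $\{1,\dots,r\}$, to $P$ and $Q$.  The
\Dfn{rotation} $\rot$ conjugates a permutation by
$i\mapsto i-1\pmod r$.  This is the direction used in
\cite[Sec.~6]{PRW}.

\begin{defn}
  An \Dfn{encoding} is a map $\Enc$ from the $\GL(n)$-alternating
  tableaux of length $r$ and shape $\mu$ to $\Trip_r(\mu)$, such that
  the fixed points of the bijection in $\Enc(\alt)$ are the positions
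  of the trivial letters of $\alt$.
\end{defn}

The growth diagrams of \cite[Sec.~5.2]{PRW} define an injection
$\Perm$ into $\Trip_r(\mu)$, which is bijective for $n\geq2r$.  It is
an encoding, because a diagonal cell of the growth diagram receives a
cross exactly when the corresponding letter is trivial.

\begin{thm}[{\cite[Thms.~3.6 and~3.7]{PRW}}]\label{thm:PRW}
  For $n\geq 2r-1$ we have $\Perm(\ev\alt)=\reco\Perm(\alt)$.  For
  tableaux of empty shape this holds for even $n\geq r$ and for odd
  $n\geq r-1$, while $\Perm(\pr\alt)=\rot\Perm(\alt)$ holds for
  $n\geq r-1$ and for $n\leq2$.
\end{thm}

We shall also work with general tensor factors.  A \Dfn{type} is a
tuple $\lambda=(\lambda^1,\dots,\lambda^r)$ of pairs of partitions.
Let $I_n(\lambda)$ be the set of highest weight words of weight zero
in $B_n(\lambda^1)\otimes\dots\otimes B_n(\lambda^r)$.  Let $G$ be the
dihedral group of order $2r$, with generators $\pr$ and $\ev$.  It
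acts on $r$ equally spaced points on a circle by $i\mapsto i-1$ and
$i\mapsto r+1-i$, and hence on types.  We write $I_n[\lambda]$ for the
disjoint union of the sets $I_n(\lambda')$, where $\lambda'$ runs
through the orbit of $\lambda$.  Promotion and evacuation define an
action of $G$ on $I_n[\lambda]$; this also follows from
Proposition~\ref{prop:dictionary} below.

Finally, the \Dfn{$2$-core} $\core\nu$ of a partition $\nu$ is what
remains after removing as many dominoes as possible.  The number of
even hook lengths of $\nu$ is $(|\nu|-|\core\nu|)/2$,
see~\cite[Sec.~2.7]{JK}.  Put
\[
  \gamma(\nu)=\sum_{(i,j)\in\nu}(-1)^{j-i}.
\]
Removing a domino does not change $\gamma$.  On the $2$-cores
$\emptyset,(1),(2,1),(3,2,1),\dots$ it takes the values
$0,1,-1,2,\dots$, so $\gamma(\nu)$ and $\core\nu$ determine each
other.

\section{Results}\label{sec:results}

Throughout this section $n$ and $r$ are arbitrary positive integers.

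\subsection{The adjoint representation}

We begin with tableaux of arbitrary shape.

\begin{defn}
  Let $\alt$ be an alternating tableau of shape $\mu$, and let
  $\delta\in\{0,1\}$ be the parity of its number of non-trivial
  letters.  Then $\alt$ is \Dfn{obstructed} if $\ev\alt=\alt$ and the
  $2$-cores of $\mu_+$ and $\mu_-$ are not both of size $\delta$.
\end{defn}

\begin{thm}\label{thm:shape}
  There is an injective encoding $\Enc$ of the $\GL(n)$-alternating
  tableaux of length $r$ and shape $\mu$ such that
  \[
    \Enc(\ev\alt)=\reco\Enc(\alt)
  \]
  whenever $\alt$ is not obstructed.  No encoding satisfies this
  equation at an obstructed tableau.

  There are no obstructed tableaux, of any length, if $n$ is odd and
  $\core\mu_+=\core\mu_-$, or if $n$ is even and
  $\core\mu_+\neq\core\mu_-$.
\end{thm}

For the empty shape, all reflections of the circle have to be taken
into account.

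\begin{defn}
  An alternating tableau $\alt$ of empty shape is \Dfn{exceptional} if
  it has an odd number of non-trivial letters and $\ev\alt$ lies in
  the promotion orbit of $\alt$.
\end{defn}

\begin{thm}\label{thm:empty}
  There is an injective encoding $\Enc$ of the $\GL(n)$-alternating
  tableaux of length $r$ and empty shape by permutations such that
  \begin{align}
    \Enc(\pr\alt)&=\rot\Enc(\alt)&&\text{for all $\alt$,}\label{eq:rot}\\
    \Enc(\ev\alt)&=\reco\Enc(\alt)&&\text{for all $\alt$ that are not exceptional.}\label{eq:rc}
  \end{align}
  It can be chosen to agree with $\Perm$ on every $G$-orbit on which
  $\Perm$ satisfies both equations.
\end{thm}

The next theorem shows that nothing more can be achieved.

\begin{thm}\label{thm:sharp}\leavevmode
  \begin{enumerate}[(a)]
  \item Exceptional $\GL(n)$-alternating tableaux of length $r$ exist
    if and only if $n$ is even and $n<r$.
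  \item If an encoding satisfies~\eqref{eq:rot} on the promotion orbit
    of an exceptional tableau $\alt$, then
    $\Enc(\ev\alt)\neq\reco\Enc(\alt)$.
  \item If $n$ is even and $r>n$ is odd, then no injection into
    $\fS_r$, whether an encoding or not, satisfies both equations for
    all tableaux.
  \end{enumerate}
\end{thm}

\begin{cor}
  An injective encoding that intertwines promotion with rotation and
  evacuation with reverse-complement on all tableaux of empty shape
  exists if and only if $n$ is odd or $n\geq r$.

  For the adjoint representation of $\SL(n)$ and even $r$, there is in
  every rank a $G$-equivariant injection from the highest weight words
  of weight zero into the derangements of $\{1,\dots,r\}$.
\end{cor}

\begin{example}
  The smallest exceptional tableau is
  $(e_1,-e_2)\,(e_2,-e_2)\,(e_2,-e_1)$, for $n=2$.  It is fixed by
  evacuation, whereas the derangements $231$ and $312$ are
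  interchanged by the reverse-complement.
\end{example}

\subsection{Arbitrary irreducible crystals}

Let $\sigma\in G$ be a reflection that fixes the type $\lambda$, and
let $u$ and $v$ be its two fixed points on the circle.  If $u$ is one
of the $r$ marked points, then $\lambda^u$ is already defined.
Otherwise we put $\lambda^u=(\emptyset,\emptyset)$, and likewise for
$v$.

\begin{defn}
  The reflection $\sigma$ is \Dfn{balanced} for $\lambda$ if
  $\core\lambda^u_+=\core\lambda^v_-$ and
  $\core\lambda^u_-=\core\lambda^v_+$.
\end{defn}

\begin{thm}\label{thm:stability}
  Let $\lambda$ be a type whose entries are staircases for $\GL(n)$.
  For all sufficiently large $m$ there are a $G$-invariant subset
  $X\subseteq I_m[\lambda]$ and a $G$-equivariant, type preserving
  surjection
  \[
    \varphi\colon X\to I_n[\lambda]
  \]
  with the following property.  If a subgroup $H\leq G$ fixes a word
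  $w$, then it fixes an element of $\varphi^{-1}(w)$ if and only if
  all reflections in $H$ are balanced for the type of $w$.
\end{thm}

We will see that in large rank every reflection fixing a word is
balanced.  Hence $I_n[\lambda]$ embeds into $I_m[\lambda]$,
compatibly with types, promotion and evacuation, exactly when no word
in $I_n[\lambda]$ is fixed by an unbalanced reflection.

\section{The cactus groups and Schubert calculus}\label{sec:schubert}

\subsection{Spaces of binary forms}

Let $E_N$ be the space of complex binary forms of degree $N$, regarded
as functions on $\RR^2$.  The non-zero elements of a $d$-dimensional
subspace $W$ have exactly $d$ different orders of vanishing at a point
$z\in\CC\PP^1$.  Writing them as $\nu_j+d-j$ for $1\leq j\leq d$, we
obtain a partition $\nu$, the \Dfn{ramification} of $W$ at~$z$.

For functions $f_1,\dots,f_d$ that are homogeneous of degree $N\geq d$
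we set
\[
  \Wr(f_1,\dots,f_d)=\det\big(\partial_1^{\,d-l}\partial_2^{\,l-1}f_j\big)_{1\leq l,j\leq d}.
\]
This function is homogeneous of degree $d(N+1-d)$.  Let $p,q$ be a
basis of $\RR^2$.  By Euler's identity, the restriction of $\Wr$ to
the affine line $x\mapsto p+xq$ is a non-zero constant times the
ordinary Wronskian of the restrictions.  For a space of forms it
therefore vanishes to order $|\nu|$ at $z$, and the sizes of all
ramifications add up to $d(N+1-d)$.

We use the $\SL(2)$-invariant pairing on $E_N$.  The annihilator of
the forms vanishing to order at least $e$ at $z$ consists of those
vanishing to order at least $N+1-e$.  Consequently, $U$ and $U^\perp$
have conjugate ramifications at every point.

The following theorem combines known results.  Mukhin, Tarasov and
Varchenko~\cite{MTV} proved transversality and identified the points
of the intersection with the eigenlines of the Gaudin algebra.
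Speyer~\cite{Spe} constructed the extension.  The monodromy was
computed by White~\cite{Whi} and, in all types, by Halacheva,
Kamnitzer, Rybnikov and Weekes~\cite{HKRW}.

\begin{thm}\label{thm:monodromy}
  Let $\kappa^1,\dots,\kappa^r$ be partitions contained in $(d^n)$, of
  total size $nd$.  For distinct points $z_1,\dots,z_r$ consider the
  $n$-dimensional subspaces of $E_{n+d-1}$ with ramification
  $\kappa^i$ at $z_i$ for all $i$.  For real points, this intersection
  of Schubert cells is transverse.  Taking $\infty$ as a further
  marked point, the intersections extend to a finite algebraic family
  over $\overline M_{0,r+1}$, which is étale over the real locus.

  For $z_1<\dots<z_r$ and all orderings of the $\kappa^i$, the fibres
  can be identified with the highest weight words of weight $(d^n)$ in
  the corresponding tensor products of $\GL(n)$-crystals, in such a
  way that the monodromy action of
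  $\pi_1^{\fS_r}\big(\overline M_{0,r+1}(\RR)\big)=\fC_r$ is the
  action on crystals.  Here $\cactus_{1,r}$ is induced by
  $z\mapsto-z$, and any other generator $\cactus_{p,q}$ crosses the
  wall on which $z_p,\dots,z_q$ collide.
\end{thm}

\subsection{Promotion and evacuation as isometries}

From now on $z_i$ is the line in $\RR^2$ at angle $(2i-1)\pi/2r$ from
the horizontal axis, and $s_i$ is a real linear form of norm one that
vanishes on it.  Let $\tilde G$ be the group of orthogonal maps
permuting these lines.  It permutes the functions $|s_i|$.  We
identify $G$ with $\tilde G/\{\pm1\}$, letting $\pr$ be the rotation
by $-\pi/r$ and $\ev$ the reflection in the horizontal axis.  The
circle on which $G$ acts is then $\RR\PP^1$.  For $H\leq G$ we write
$\tilde H$ for its preimage in $\tilde G$.

Fix a type $\lambda$ with $I_n(\lambda)\neq\emptyset$, and let
$G_\lambda$ be its stabiliser.  Let $d_i$ be the largest part of
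$\lambda^i_-$, and put
\[
  d=d_1+\dots+d_r,\qquad N=n+d-1.
\]
If $d=0$, all factors are trivial and Theorem~\ref{thm:stability} is
obvious, so we assume $d>0$.  Adding $d_i$ to each of the $n$ entries
of $\lambda^i$ gives a partition $\kappa^i$, without affecting the
crystal graphs or the action of $\fC_r$.  Since $I_n(\lambda)$ is not
empty, the $\kappa^i$ are contained in $(d^n)$ and have total size
$nd$.  Equivalently, $\lambda^i_+$ has at most $d-d_i$ columns, and
\begin{equation}\label{eq:sizes}
  \sum_i|\lambda^i_+|=\sum_i|\lambda^i_-|.
\end{equation}
These conditions do not involve the rank.

Let \Dfn{$\Omega_n(\lambda)$} be the finite set of $d$-dimensional
subspaces of $E_N$ with ramification $(\kappa^i)'$ at $z_i$ for all
$i$.  These spaces are unramified everywhere else.  For a partition
$\nu$ with at most $k$ columns put
\[
  O_k(\nu)=\{\nu'_j+k-j:1\leq j\leq k\}.
\]
Then the orders of vanishing of $W\in\Omega_n(\lambda)$ at $z_i$ are
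\[
  \text{the \Dfn{low orders} }O_{d-d_i}(\lambda^i_+)
  \quad\text{and}\quad
  \text{the \Dfn{high orders} }\{N-e:e\in O_{d_i}(\lambda^i_-)\}.
\]
The low orders are smaller than $c_i=d-d_i+\ell(\lambda^i_+)$, and the
high orders are at least $h_i=n+d-d_i-\ell(\lambda^i_-)$.  Since
$\lambda^i$ is a staircase for $\GL(n)$, we have $c_i\leq h_i$.

\begin{prop}\label{prop:dictionary}
  There are bijections $I_n(\lambda')\to\Omega_n(\lambda')$, for
  $\lambda'$ in the orbit of $\lambda$, under which promotion and
  evacuation become the isometries $\pr$ and $\ev$.  The same holds in
  every rank $m\geq n$.
\end{prop}
\begin{proof}
  Apply Theorem~\ref{thm:monodromy}, with the horizontal axis as the
  point $\infty$, and pass from $U$ to $U^\perp$.  For $r\leq2$ the
  sets have at most one element, so let $r\geq3$.  The statement about
  $\ev=\cactus_{1,r}$ is part of the theorem.

  Now rotate the lines continuously through the angle $-\pi/r$.  The
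  resulting path in $\overline M_{0,r+1}(\RR)$ crosses one wall.  On
  this wall $z_1$ meets $\infty$, or equivalently $z_2,\dots,z_r$
  collide.  The path shifts the labels cyclically, so it represents
  $\cactus_{1,r}\cactus_{2,r}$.  No condition is imposed at $\infty$,
  so the Schubert intersections themselves form a finite étale family
  across this wall.  A finite étale extension across a divisor is
  unique, so this is the family in the theorem; see also~\cite{FPR}.
  Rotating a subspace together with the lines therefore lifts the
  path.
\end{proof}

\section{Deforming the rank}\label{sec:deformation}

The low orders do not depend on $n$, and the high orders increase by
one with $n$.  This suggests splitting $W$ into the subspaces that
realise the high orders, and multiplying each of them by a power of
$s_i$.

\subsection{The subspaces of high order}

Let $A_i\subseteq E_N$ be the space of forms divisible by $s_i^{h_i}$.
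The group $\tilde G_\lambda$ acts on the \emph{external} direct sum
$A=\bigoplus_iA_i$, and the summation map $S_0\colon A\to E_N$ is
equivariant.  For $W\in\Omega_n(\lambda)$ let
\[
  L(W)=\bigoplus_i\,(W\cap A_i)\subseteq A.
\]
The $i$-th summand has dimension $d_i$, so $\dim L(W)=d=\dim W$.
However, $S_0\colon L(W)\to W$ need not be bijective, and this is the
main difficulty.

\begin{lemma}\label{lem:sum}
  Every $W\in\Omega_n(\lambda)$ lies in the image of $S_0$.  If
  $n\geq\sum_i\ell(\lambda^i_-)$, then $S_0$ maps $L(W)$ bijectively
  onto $W$.
\end{lemma}
\begin{proof}
  The annihilator of $A_i$ consists of the multiples of
  $s_i^{\dim A_i}$.  Hence the annihilator of the image of $S_0$ has
  dimension $\max(0,N+1-\dim A)$.  Since
  $\dim A=d+\sum_i\ell(\lambda^i_-)$, the map $S_0$ is injective if
  $n\geq\sum_i\ell(\lambda^i_-)$, and surjective otherwise.  In the
  first case $S_0L(W)=W$, by comparing dimensions.
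\end{proof}

\begin{lemma}\label{lem:characters}
  Suppose that $H\leq G_\lambda$ fixes $W\in\Omega_n(\lambda)$.  Then
  $L(W)$ and $W$ are isomorphic representations of $\tilde H$ if and
  only if all reflections in $H$ are balanced.  Moreover, for every
  reflection in $H$, with fixed points $u$ and $v$,
  \begin{equation}\label{eq:parity}
    \gamma(\lambda^u_+)-\gamma(\lambda^v_-)
    =(-1)^n\big(\gamma(\lambda^u_-)-\gamma(\lambda^v_+)\big).
  \end{equation}
\end{lemma}
\begin{proof}
  Write $L=L(W)=\bigoplus_iL_i$.  We compare characters.  The elements
  $\pm1$ act by the same scalars on both spaces.

  Let $g\neq\pm1$ be a rotation in $\tilde H$, with eigenvalues
  $\zeta^{\pm1}$.  It fixes none of the lines, so its trace on $L$ is
  zero.  All its orbits on the lines have size equal to the order of
  $\zeta^2$, and $d_i$ is constant on orbits.  Hence $\zeta^{2d}=1$.
  At a non-real fixed point of $g$ the space $W$ is unramified.
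  Filtering by the order of vanishing there, we find that the trace of
  $g$ on $W$ is $\sum_{e=0}^{d-1}\zeta^{2e-N}=0$.

  Now let $\sigma\in\tilde H$ be the reflection in a line $u$, so that
  $-\sigma$ is the reflection in the perpendicular line $v$.  If $u$
  is not among the $z_i$, we put $d_u=0$ and $L_u=0$, and likewise for
  $v$.  The trace of $\sigma$ on an invariant space of forms is the
  sum of $(-1)^e$ over its orders $e$ at $u$.  Put
  $\tau_k(\nu)=\sum_{e\in O_k(\nu)}(-1)^e$.  Adding cells one at a
  time gives
  \[
    \tau_k(\nu)=\tau_k(\emptyset)+2(-1)^k\gamma(\nu),
  \]
  where $\tau_k(\emptyset)$ depends only on the parity of $k$.  We
  have
  \begin{align*}
    \tr(\sigma|W)&=\tr(\sigma|L_u)+\tau_{d-d_u}(\lambda^u_+),\\
    \tr(\sigma|L)&=\tr(\sigma|L_u)+(-1)^N\tr(-\sigma|L_v)
                  =\tr(\sigma|L_u)+\tau_{d_v}(\lambda^v_-).
  \end{align*}
  The other lines are interchanged in pairs, so
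  $d\equiv d_u+d_v\pmod2$.  Therefore
  \[
    \tr(\sigma|W)-\tr(\sigma|L)
    =2(-1)^{d_v}\big(\gamma(\lambda^u_+)-\gamma(\lambda^v_-)\big).
  \]
  The same formula, with $u$ and $v$ interchanged, holds for
  $-\sigma$.  This proves the first claim.  The differences of traces
  for $\sigma$ and $-\sigma$ differ by the factor
  $(-1)^N=(-1)^{n-1+d_u+d_v}$, which gives~\eqref{eq:parity}.
\end{proof}

\begin{cor}\label{cor:large}
  In rank at least $\sum_i\ell(\lambda^i_-)$, every reflection that
  fixes a word of type $\lambda$ is balanced.
\end{cor}

\subsection{A Schubert problem of complex rank}

Choose an orthonormal basis $p_i,q_i$ of $\RR^2$ with $p_i\in z_i$ and
$s_i(q_i)=1$.  For a function $f$ that is analytic near $p_i$, let
$\jet_if$ be the Taylor expansion of $f(p_i+xq_i)$ in
$J_i=\CC[x]/(x^{c_i})$.  Since $c_i\leq h_i$, we have $\jet_iA_i=0$.
We need two Schubert cells:
\begin{itemize}
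\item $C_i\subseteq\Gr(d_i,A_i)$ consists of the subspaces whose
  orders at $z_i$ are the high orders;
\item $D_i\subseteq\Gr(d-d_i,J_i)$ consists of the subspaces whose
  orders at $x=0$ are the low orders.
\end{itemize}
We regard $C=\prod_iC_i$ as a submanifold of $\Gr(d,A)$ by taking
direct sums.  For $\eps\in\CC$ and $a=(a_1,\dots,a_r)\in A$ put
\[
  S_{i,\eps}(a)=\jet_i\Big(\sum_{j\neq i}|s_j|^\eps a_j\Big).
\]

\begin{defn}
  Let \Dfn{$\Sigma_\eps$} be the set of all $L\in C$ such that
  $S_{i,\eps}(L)\in D_i$ for every $i$.
\end{defn}

An element $g\in\tilde G_\lambda$ carries $S_{i,\eps}$ to
$S_{g(i),\eps}$, up to a sign and the substitution $x\mapsto\pm x$.
Hence $G_\lambda$ acts on $\Sigma_\eps$.

\begin{lemma}\label{lem:family}
  For every integer $\eps\geq0$ there is a $G_\lambda$-equivariant
  injection $\Sigma_\eps\to\Omega_{n+\eps}(\lambda)$.  Moreover, for
  $\eps$ outside a finite subset of $\CC$, the sets $\Sigma_\eps$ are
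  finite and mutually isomorphic as $G_\lambda$-sets.
\end{lemma}
\begin{proof}
  Let $\eps\geq0$ be an integer, let $L=\bigoplus_jL_j\in\Sigma_\eps$,
  and put $W=\sum_js_j^\eps L_j\subseteq E_{N+\eps}$.  For $j\neq i$
  we have $|s_j|^\eps=\pm s_j^\eps$ near $p_i$.  Thus $\jet_i$ maps
  $W$ onto $S_{i,\eps}(L)$, which has dimension $d-d_i$,  and it annihilates $s_i^\eps L_i$.  It follows that $\dim W=d$ and
  that the kernel of $\jet_i$ on $W$ is exactly $s_i^\eps L_i$.  So
  $W$ has the orders required for $\Omega_{n+\eps}(\lambda)$, and it
  determines $L$.

  For arbitrary $\eps$, the restriction of $|s_j|^\eps$ to $p_i+xq_i$
  is, near $x=0$, a non-zero constant times $(1+\theta_{ij}x)^\eps$,
  where $\theta_{ij}=s_j(q_i)/s_j(p_i)$.  The constants do not affect
  $S_{i,\eps}(L)$, and the Taylor coefficients of
  $(1+\theta_{ij}x)^\eps$ are polynomials in $\eps$.  The sets
  $\Sigma_\eps$ are therefore the fibres of a locally closed algebraic
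  subset of $\CC\times C$.  Infinitely many fibres are finite, so
  every component that dominates $\CC$ is a curve.  After removing
  finitely many points from $\CC$, the projection becomes a finite
  covering of a connected space.  The group $G_\lambda$ acts by deck
  transformations, and transport along a path is an isomorphism of
  $G_\lambda$-sets.
\end{proof}

\begin{example}
  Although we do not need this, permutations can be seen directly in
  the equations.  Let all $\lambda^i$ be equal to $\big((1),(1)\big)$.
  Then $L_j$ is spanned by $s_j^{N-1}l_j$ for a linear form $l_j$, and
  the condition at $z_i$ implies
  \[
    \det\Big(\partial_x^{\,k}\big|_{x=0}\,
    (1+\theta_{ij}x)^{N-1+\eps}\,l_j(p_i+xq_i)\Big)_{0\leq k\leq r-2,\ j\neq i}=0.
  \]
  The leading coefficient in $\eps$ is a Vandermonde determinant times
  $\prod_{j\neq i}l_j(p_i)$.  The common zeros of these $r$ products
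  are given by $l_j\in\CC s_{\pi(j)}$, with $\pi$ a derangement.
\end{example}

\section{Proofs}\label{sec:proofs}

We first show that a point of $\Omega_n(\lambda)$ can be deformed into
$\Sigma_\eps$ without losing a given balanced group of symmetries.
Together with Lemma~\ref{lem:family} this yields
Theorem~\ref{thm:stability}.  The statements about alternating
tableaux are then obtained by choosing sections of $\varphi$ and
applying Theorem~\ref{thm:PRW} in large rank.

\subsection{Symmetric deformations}

For $a\in A$ let $S_\eps(a)=\sum_i|s_i|^\eps a_i$, a function on the
complement of the lines.  To describe the limit $\eps\to0$, put
$K=\ker S_0$ and choose a $\tilde G_\lambda$-invariant complement $K'$
in $A$.  For $k'\in K'$ and $k\in K$ define
\[
  \alpha_\eps(k'+k)=k'+\eps k,\qquad \beta_\eps(k'+k)=\eps k'+k,
\]
so that $\beta_\eps\alpha_\eps=\eps$.  Both $S_0$ and
$S_{i,0}=\jet_iS_0$ vanish on $K$.  Hence
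\[
  T_\eps=S_\eps\alpha_\eps^{-1}\quad\text{and}\quad
  T_{i,\eps}=S_{i,\eps}\alpha_\eps^{-1}
\]
extend holomorphically to $\eps=0$, where
\begin{equation}\label{eq:log}
  \begin{aligned}
    T_0(k'+k)&=S_0k'+\sum_jk_j\log|s_j|,\\
    T_{i,0}(k'+k)&=\jet_i\Big(S_0k'+\sum_{j\neq i}k_j\log|s_j|\Big).
  \end{aligned}
\end{equation}
The first function is homogeneous of degree $N$, because
$\sum_jk_j=0$.

By Lemma~\ref{lem:sum}, each $W\in\Omega_n(\lambda)$ is the image
under $S_0$ of a unique subspace $M(W)\subseteq K'$.  The map
$W\mapsto M(W)$ is injective and equivariant, and
$\alpha_0L(W)\subseteq M(W)$.

\begin{prop}\label{prop:deform}
  Suppose that $H\leq G_\lambda$ fixes $W\in\Omega_n(\lambda)$ and
  that all reflections in $H$ are balanced.  Let $\mathcal N$ be a
  neighbourhood of $M(W)$ in $\Gr(d,A)$.  Then, for all sufficiently
  small $\eps\neq0$, there is an $H$-fixed $L\in\Sigma_\eps$ with
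  $\alpha_\eps L\in\mathcal N$.
\end{prop}
\begin{proof}
  Write $L^0=L(W)$ and $M^0=M(W)$.

  \medskip\noindent{\bf The ambient variety.}
  Let $\Gamma$ be the connected component of the fixed locus
  $\Gr(d,A)^H$ that contains $L^0$.  It is a product of Grassmannians.
  Let $\mathcal V\subseteq\CC\times\Gamma\times\Gr(d,A)$ be the
  closure of
  \[
    \{(\eps,L,\alpha_\eps L):\eps\neq0,\ L\in\Gamma\}.
  \]
  This is an irreducible variety of dimension $\dim\Gamma+1$.  At each
  of its points $(\eps,L,M)$ the space $M$ is $H$-fixed, and
  \begin{equation}\label{eq:linked}
    \alpha_\eps L\subseteq M,\qquad\beta_\eps M\subseteq L.
  \end{equation}

  We claim that $o=(0,L^0,M^0)$ lies in $\mathcal V$.  By
  Lemma~\ref{lem:characters} there is an isomorphism
  $\psi\colon L^0\to M^0$ of representations of $\tilde H$.  For small
  $t\neq0$, the space $L^t=\{a+t\psi(a):a\in L^0\}$ belongs to
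  $\Gamma$, and $\alpha_0+t\psi\colon L^0\to M^0$ is invertible.  Thus
  $\alpha_0$ maps $L^t$ bijectively onto $M^0$, and
  $\alpha_\eps L^t\to M^0$ as $\eps\to0$.  So
  $(0,L^t,M^0)\in\mathcal V$, and the claim follows by letting $t$
  tend to zero.

  \medskip\noindent{\bf Counting equations.}
  We work in a small analytic neighbourhood of $o$.  Let
  $Z_1\subseteq\mathcal V$ be defined by the condition $L\in C$, and
  write $L=\bigoplus_iL_i$ there.  On $Z_1$ the map $T_{i,\eps}$
  annihilates $\alpha_\eps L_i\subseteq M$.  This subspace has
  dimension $d_i$, because $A_i\cap K=0$.  At $o$ we have
  $T_{i,0}M^0=\jet_iW\in D_i$, which has dimension $d-d_i$.  By
  semicontinuity of rank, $T_{i,\eps}M$ has dimension $d-d_i$ on all
  of $Z_1$, and so depends holomorphically on the point.  Let
  $Z\subseteq Z_1$ be defined by the conditions
  \begin{equation}\label{eq:conditions}
    T_{i,\eps}M\in D_i\quad\text{for all }i.
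  \end{equation}
  Since $M$ is $H$-fixed, it suffices to impose them for $i$ in a set
  $R$ of representatives of the orbits of $H$ on the lines.

  The stabiliser of $z_i$ in $H$ is either trivial or generated by the
  reflection in $z_i$.  In the second case we call $i$ a
  \emph{mirror}.  The reflection then acts by $x\mapsto-x$ and fixes
  both $L_i$ and $T_{i,\eps}M$.  Let $\omega_i(\nu)$ be the number of
  even hook lengths of $\nu$ if $i$ is a mirror, and let
  $\omega_i(\nu)=|\nu|$ otherwise.

  In the standard chart around a Schubert cell, the coordinates are
  indexed by pairs $(e,f)$, where $e$ is one of the prescribed orders
  and $f$ is not.  The cell is defined by the vanishing of the
  coordinates with $f<e$, and $x\mapsto-x$ multiplies the coordinate
  $(e,f)$ by $(-1)^{e-f}$.  For $D_i$, the differences $e-f$ with
  $f<e$ are the hook lengths of $\lambda^i_+$.  For $C_i$, the
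  differences $f-e$ with $f>e$ are the hook lengths of $\lambda^i_-$.
  Consequently, $C^H$ is a submanifold of $\Gamma$ of dimension
  $\sum_{i\in R}\omega_i(\lambda^i_-)$, and~\eqref{eq:conditions}
  amounts to $\sum_{i\in R}\omega_i(\lambda^i_+)$ equations on $Z_1$.
  Each equation lowers the dimension by at most one, so
  \[
    \dim_oZ\geq1+\sum_{i\in R}\omega_i(\lambda^i_-)-\sum_{i\in R}\omega_i(\lambda^i_+).
  \]

  The orbit of a mirror has $|H|/2$ elements, and every other orbit
  has $|H|$.  Hence
  \[
    |H|\sum_{i\in R}\omega_i(\lambda^i_\pm)
    =\sum_{i=1}^r|\lambda^i_\pm|-\sum_{i\text{ a mirror}}|\core\lambda^i_\pm|.
  \]
  The first sum on the right is independent of the sign,
  by~\eqref{eq:sizes}.  So is the second, because each mirror is fixed
  by exactly one reflection in $H$, and that reflection is balanced.
  We conclude that $\dim_oZ\geq1$.

  \medskip\noindent{\bf The fibre over zero.}
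  Let $(0,L,M)\in Z$.  We compute the Wronskian of the space of
  functions $T_0M$.

  If the first function in~\eqref{eq:log} vanishes on an open sector,
  analytic continuation around $z_j$ shows that $k_j=0$ for every $j$,
  and then $k'=0$.  Thus $T_0$ is injective, even after restriction to
  a sector.  In particular, the image of any $d$-dimensional subspace
  of $A$ has non-zero Wronskian.

  By~\eqref{eq:linked}, the space $T_0M$ contains every
  $L_j\subseteq E_N$, and in each of its elements the coefficient of
  $\log|s_j|$ lies in $L_j$.  Take a basis of $T_0M$ that begins with
  a basis of $\sum_jL_j$.  The column of the Wronskian belonging to
  $T_0(k'+k)$ is a vector of rational functions, plus the sum over $j$
  of $\log|s_j|$ times the column of derivatives of $k_j$.  Column
  operations therefore remove all logarithms.  So $\Wr(T_0M)$ is a
  homogeneous rational function of degree $nd$, with poles at most
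  along the lines $z_i$.

  Restrict to $p_i+xq_i$.  An element of $T_0M$ then has the form
  $k_i\log|x|+g$, where $k_i$ vanishes to order at least
  $h_i\geq c_i$, and $g$ is analytic with jet given by $T_{i,0}$.
  Since $L_i\in C_i$ and $T_{i,0}M\in D_i$, the space $T_0M$ has a
  basis $(f_e)$, indexed by the low and high orders at $z_i$, such
  that $f_e^{(l)}(x)=O(|x|^{e-l})$ for all $l\geq0$.  The sum of these
  orders is $|\kappa^i|+\binom d2$.  Hence the Wronskian vanishes to
  order at least $|\kappa^i|$ along $z_i$.  As
  $\sum_i|\kappa^i|=nd$, we obtain
  \begin{equation}\label{eq:wronskian}
    \Wr(T_0M)\in\CC\cdot\prod_is_i^{|\kappa^i|}.
  \end{equation}

  The Wronskian is linear in the Plücker coordinates of $M$.  The
  subspaces $M\in\Gr(d,A)$ satisfying~\eqref{eq:wronskian} therefore
  form a projective algebraic set.  Evaluation of the Wronskian at a
  point off the lines is a linear form with no zero on this set.  So
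  the set is also affine, and hence finite.  Near $o$ it follows that
  $M=M^0$.  Then $L_i\subseteq W\cap A_i$ for all $i$, and thus
  $L=L^0$.

  \medskip\noindent{\bf Conclusion.}
  The analytic set $Z$ contains a curve through $o$, and $o$ is
  isolated in $Z\cap\{\eps=0\}$.  By the open mapping theorem, every
  neighbourhood of $o$ in this curve contains a point $(\eps,L,M)$ for
  each sufficiently small $\eps\neq0$.  At such a point
  $M=\alpha_\eps L$ by~\eqref{eq:linked}, and
  $S_{i,\eps}L=T_{i,\eps}M\in D_i$ for all $i$.  Hence $L$ is an
  $H$-fixed element of $\Sigma_\eps$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
  We may assume that $I_n(\lambda)$ is not empty.  Choose pairwise
  disjoint neighbourhoods $\mathcal N_W$ of the points $M(W)$, for
  $W\in\Omega_n(\lambda)$, which are permuted by $G_\lambda$.  There
  are only finitely many pairs $(W,H)$.  We can therefore choose
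  $\eps\neq0$ outside the finite set of Lemma~\ref{lem:family}, and so
  small that Proposition~\ref{prop:deform} applies to all pairs
  satisfying its hypothesis.

  The set of $L\in\Sigma_\eps$ for which $\alpha_\eps L$ lies in some
  $\mathcal N_W$ is invariant under $G_\lambda$, and $L\mapsto W$ is
  an equivariant map from this set to $\Omega_n(\lambda)$.  By
  Proposition~\ref{prop:deform}, the fibre over $W$ has an $H$-fixed
  point whenever $H$ fixes $W$ and has only balanced reflections.
  Taking $H$ trivial shows that the map is surjective.

  For all large $m$, Lemma~\ref{lem:family} gives an equivariant
  injection $\Sigma_\eps\cong\Sigma_{m-n}\to\Omega_m(\lambda)$.  By
  Proposition~\ref{prop:dictionary} we obtain a
  $G_\lambda$-equivariant surjection $\varphi$ from a subset of
  $I_m(\lambda)$ onto $I_n(\lambda)$.  We extend it to the other types
  in the orbit by $\varphi(gy)=g\varphi(y)$ for $g\in G$.  The
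  necessity of the condition on $H$ is Corollary~\ref{cor:large},
  applied in rank $m$.
\end{proof}

\subsection{Alternating tableaux of arbitrary shape}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
  Appending the lowest weight vertex of $B_n(\mu_-,\mu_+)$ identifies
  the alternating tableaux of length $r$ and shape $\mu$ with the
  elements of the sets $I_n(\lambda^1,\dots,\lambda^{r+1})$, where
  $\lambda^{r+1}=(\mu_-,\mu_+)$ and every other $\lambda^i$ is
  $(\emptyset,\emptyset)$ or $\big((1),(1)\big)$.  The type records
  the positions of the trivial letters.

  Evacuation of the tableau becomes $\cactus_{1,r}$.  On $r+1$ factors
  this is the reflection $\pr\ev$, which fixes $u=r+1$.  Suppose that
  it fixes $\alt$, and let $v$ be its other fixed point.  The
  non-trivial letters away from $v$ occur in pairs, so both partitions
  in $\lambda^v$ have size $\delta$.  Thus $\alt$ is obstructed if and
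  only if the reflection is unbalanced.

  Apply Theorem~\ref{thm:stability} to each orbit of types, with a
  common large $m$.  We choose a section of $\varphi$ as follows.  If
  $\ev\alt\neq\alt$, we choose any preimage of one of these two
  tableaux, and its evacuation for the other.  If $\ev\alt=\alt$ and
  $\alt$ is not obstructed, we choose a preimage fixed by evacuation.
  If $\alt$ is obstructed, we choose any preimage.  A section is
  injective, and composing it with $\Perm$ in rank $m$ gives the
  required encoding, by Theorem~\ref{thm:PRW}.

  Conversely, suppose that $\ev\alt=\alt$ and that some encoding maps
  $\alt$ to a triple fixed by $\reco$.  In large rank, the preimage of
  this triple under $\Perm$ has the same type as $\alt$ and is fixed
  by evacuation.  By Corollary~\ref{cor:large}, $\alt$ is not
  obstructed.

  Finally, if $\ev\alt=\alt$, then~\eqref{eq:parity} reads
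  $\gamma(\mu_-)-\delta=(-1)^n\big(\gamma(\mu_+)-\delta\big)$.  For
  even $n$ this forces the two cores to agree.  If $n$ is odd and the
  cores agree, it forces $\gamma(\mu_\pm)=\delta$, so that both cores
  have size $\delta$.
\end{proof}

\subsection{Alternating tableaux of empty shape}

These tableaux form the union of the sets $I_n(\lambda)$, where each
of the $r$ entries of $\lambda$ is $(\emptyset,\emptyset)$ or
$\big((1),(1)\big)$.  A reflection fixing such a type is unbalanced if
and only if exactly one of its fixed points carries a non-trivial
entry.  Equivalently, the number of non-trivial entries is odd.  Hence
the exceptional tableaux are precisely those fixed by an unbalanced
reflection.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  (a) For an exceptional tableau, \eqref{eq:parity} reads $1=(-1)^n$,
  and Corollary~\ref{cor:large} gives $n<r$.

  Conversely, let $n<r$ be even.  By Schur--Weyl duality, the number
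  of tableaux of empty shape and length $k$ is $k!$ for $k\leq n$, and
  $k!-1$ for $k=n+1$.  By inclusion-exclusion, the number of those of
  length $n+1$ without trivial letters is one less than the number of
  derangements of $n+1$ elements.  As $n+1$ is odd, no such
  derangement is its own inverse, so their number is even.  The
  involution $\ev$ thus acts on an odd number of tableaux and fixes
  one of them.  Append $r-n-1$ trivial letters to it.  Evacuation
  moves these letters to the front, and a power of promotion moves
  them back.  The resulting tableau is therefore exceptional.

  (b) Otherwise $\pi=\Enc(\alt)$ commutes with a reflection $\sigma$.
  The points moved by $\pi$ form a $\sigma$-invariant set of odd size,
  so exactly one of them, say $i$, is fixed by $\sigma$.  But $\pi(i)$
  is another such point, a contradiction.

  (c) By a theorem of Westbury~\cite{Wes}, the number of tableaux
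  fixed by promotion is the trace of the long cycle $c$ on the
  invariant tensors in $(V\otimes V^\ast)^{\otimes r}$.  This trace is
  $\sum\chi^\nu(c)^2$, summed over the partitions $\nu$ of $r$ with at
  most $n$ parts.  Only hooks contribute, so it equals $n$.
  Evacuation permutes these $n$ tableaux and fixes the one consisting
  of trivial letters.  Since $n$ is even, it fixes a second one.  For
  odd $r$, however, the identity is the only permutation fixed by both
  $\rot$ and $\reco$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:empty}]
  Apply Theorem~\ref{thm:stability} to each orbit of types, with a
  common large $m$.  In each $G$-orbit of non-exceptional tableaux
  pick an element $\alt$, and choose $y\in\varphi^{-1}(\alt)$ fixed by
  the stabiliser of $\alt$.  Then $g\alt\mapsto gy$ is well defined on
  the orbit.  On the exceptional tableaux do the same with the cyclic
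  group generated by $\pr$ in place of $G$; this group contains no
  reflections.  The result is a section of $\varphi$, and is therefore
  injective.  Composing it with $\Perm$ in rank $m$ gives an encoding
  $\Enc$ satisfying~\eqref{eq:rot} and~\eqref{eq:rc}.

  Now let $Y$ be the union of the $G$-orbits on which $\Perm$, in rank
  $n$, is equivariant.  By Theorem~\ref{thm:sharp}(b) it contains no
  exceptional tableau.  So $\Enc$ and $\Perm$ restrict to two
  equivariant injections $Y\to\fS_r$.  Let $F\subseteq\{1,\dots,r\}$,
  with stabiliser $G_F$.  Within the permutations with fixed point set
  $F$, the two images are isomorphic $G_F$-sets.  Counting orbits of
  each isomorphism type shows that their complements are isomorphic
  too.  Choosing such an isomorphism for one $F$ in each $G$-orbit, we
  obtain an equivariant bijection $\rho$ of $\fS_r$ that preserves
  fixed point sets and satisfies $\rho\circ\Enc=\Perm$ on $Y$.  The
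  encoding $\rho\circ\Enc$ has all the required properties.
\end{proof}

\end{document}
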